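# Nonlinear stability and lifetime of vortex states in a toroidal spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spin-1 condensate on a ring, with arbitrary winding numbers in the $m_F=\pm1$ components, and ask how long it survives a perturbation of size $\delta$ under the full Gross-Pitaevskii dynamics. We first find the exact band of unstable magnetization modes at any magnetization. We then prove that, for almost all couplings and quadratic Zeeman energies, a state with a real Bogoliubov spectrum survives longer than any power of $1/\delta$. This holds for all small perturbations in the energy norm, even when the state has negative-energy modes. Exceptions do occur: at an infinite sequence of magnetic fields the spectrum is real, but an explosive resonance limits the lifetime to order $1/\delta$.

## I. INTRODUCTION

Ring traps allow the circulation of a Bose-Einstein condensate to be prepared and then followed for a long time. Experiments have studied the decay of a current at a weak link [1], long-lived multiply charged currents [2], and the dependence of their lifetime on the spin composition [3].

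Mäkelä and Lundh [4] calculated the Bogoliubov spectrum of the spin-1 ring with vortices in the $m_F=\pm1$ components and an empty $m_F=0$ component. They analyzed the magnetization modes at zero magnetization and found a rotonlike branch of spin modes. Related linear results concern counterflow in binary and spin-1 condensates [5–7] and three-component plane waves [8,9]. For the integrable Manakov system, the linear problem has been analyzed with unequal populations [10,11].

A real spectrum does not determine the lifetime. Stability follows if the state minimizes the energy at fixed conserved quantities [12], but the rotonlike branch contains negative-energy modes, which can cause purely nonlinear instabilities [13,14]. Long-time stability without an energy minimum is known for scalar plane waves, for perturbations that are increasingly smooth as the time scale grows [15,16]. Bernier and Grébert [17] control low modes in the energy space. They require a conserved quantity that bounds the norm, and a nonresonance condition that they verify for generic masses or random potentials. Here the energy is indefinite, there is no adjustable potential, and some resonances persist for all parameters.

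In this paper we extend the linear analysis of Ref. [4] to all magnetizations and then go beyond it. We prove that for almost all parameters the spectrum decides between a logarithmic and a superpolynomial lifetime. We also construct resonant states for which the spectrum gives the wrong answer. To our knowledge, neither nonlinear result was previously available. We take the elimination of the condensate mode from Ref. [15], and the use of nearly integer high frequencies from Ref. [17].

Section II defines the model. Sections III and IV describe the magnetization and spin modes, and Sec. V states the nonlinear results. Section VI applies them to experimental parameters, and Sec. VII concludes. The proofs are in the appendices.

## II. ENERGY AND HAMILTONIAN

We use the one-dimensional model of Ref. [4], with energy unit $\epsilon\approx\hbar^2/2mR^2$ and time unit $\hbar/\epsilon$. Let $a=g_0n/\epsilon$, $b=g_2n/\epsilon$, and $g=a+b$, and let $\langle\cdot\rangle$ denote the average over the ring. The energy is

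$$E=\big\langle|\partial_\varphi\psi|^2+q(|\psi_1|^2+|\psi_{-1}|^2)+W\big\rangle ,\tag{1}$$

where $W=\frac a2(\psi^\dagger\psi)^2+\frac b2(\psi^\dagger\hat{\mathbf F}\psi)^2$, that is,

$$W=\tfrac g2(|\psi_1|^4+|\psi_{-1}|^4)+(a-b)|\psi_1\psi_{-1}|^2+\tfrac a2|\psi_0|^4+g|\psi_0|^2(|\psi_1|^2+|\psi_{-1}|^2)+2b\,\mathrm{Re}(\psi_0^{*2}\psi_1\psi_{-1}).\tag{2}$$

The linear Zeeman term only rotates phases and is omitted. We assume throughout that

$$a>2|b|>0,$$

which holds for rubidium and sodium. The equation $i\partial_t\psi=\delta E/\delta\psi^*$ has global solutions in the Sobolev space $H^1$, because $H^1$ is an algebra and $W\ge0$.

The state of interest has magnetization $f\in(-1,1)$ and reads

$$\psi_\parallel=\big(\sqrt{\rho_+}\,e^{ik_1\varphi},\;0,\;\sqrt{\rho_-}\,e^{ik_{-1}\varphi}\big)^T,\qquad \rho_\pm=\tfrac12(1\pm f).$$

We define

$$k_+=\tfrac12(k_1+k_{-1}),\quad v=k_1-k_{-1},\quad \tilde q=q+\tfrac14v^2,\quad D=(a-b)\sqrt{1-f^2},\quad B=b\sqrt{1-f^2}.$$

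Let $d(\psi)$ be the $H^1$ distance from $\psi$ to $\psi_\parallel$, minimized over the constant phases of the two components of $\psi_\parallel$. Fix a sufficiently small threshold $d_*>0$. The **lifetime** $T(\delta)$ is the infimum of the times at which solutions with $d(\psi(0))\le\delta$ reach $d=d_*$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

Near $\psi_\parallel$ we write

$$\psi_{\pm1}=e^{i(k_{\pm1}\varphi+\theta_\pm)}(R_\pm+\eta_\pm),\qquad \psi_0=e^{i[k_+\varphi+(\theta_++\theta_-)/2]}\eta_0,\tag{3}$$

with $R_\pm>0$ and $\langle\eta_\pm\rangle=0$. The Fourier momenta of $\eta_\perp=(\eta_+,\eta_-)^T$ are nonzero integers, and those of $\eta_0$ lie in $\mathbb Z+k_+$. Conservation of particle number and magnetization gives

$$R_\pm^2=\rho_\pm+\mu_\pm-\big\langle|\eta_\pm|^2+\tfrac12|\eta_0|^2\big\rangle ,\tag{4}$$

where $\mu_\pm$ are constants of motion. For small $d$ we have $d\asymp\|\eta\|_{H^1}+|\mu|$.

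In the frame rotating with angular velocity $2k_+$, the field $\eta$ obeys a closed Hamiltonian equation (Appendix A). Its Hamiltonian is $H=H_2+H_3+\cdots$, where $H_k$ has degree $k$ in $(\eta,\mu)$, and

$$H_2=\big\langle|\partial_\varphi\eta|^2-iv\,\eta_\perp^\dagger\sigma_z\partial_\varphi\eta_\perp+(\mathrm{Re}\,\eta_\perp)^TG\,\mathrm{Re}\,\eta_\perp+(b-\tilde q)|\eta_0|^2+B\,\mathrm{Re}\,\eta_0^2\big\rangle ,\tag{5}$$

$$G=\begin{pmatrix}g(1+f)&D\\D&g(1-f)\end{pmatrix}.$$

## III. MAGNETIZATION MODES

### A. Eigenmodes

We set $\mathrm{Re}\,\eta_\perp=\mathrm{Re}(\alpha ze^{ip\varphi})$ and $\mathrm{Im}\,\eta_\perp=\mathrm{Im}(\beta ze^{ip\varphi})$, with $z\propto e^{-i\omega t}$ and $\omega=py$. The linearized equations are

$$(y-v\sigma_z)\alpha=p\beta,\qquad p(y-v\sigma_z)\beta=(p^2+G)\alpha .\tag{6}$$

With $s=|p|$, the phase velocity $y$ is therefore a root of the quartic

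$$Q_s(y)=D^2,\qquad Q_s(y)=(y^2+v^2-s^2-g)^2-(2vy+gf)^2 .\tag{7}$$

Equivalently, $s^2$ is one of the two eigenvalues of $(y-v\sigma_z)^2-G$,

$$\Lambda_\pm(y)=y^2+v^2-g\pm\sqrt{(2vy+gf)^2+D^2}.\tag{8}$$

### B. Unstable band

The quartic need not be solved. We introduce

$$S(\theta)=v^2\sin^2\theta+gf\cos\theta+D\sin\theta-g,\tag{9}$$

which has the form of the Stoner-Wohlfarth energy of a uniaxial magnet [18]. Let $S_+=\max S$. If

$$|gf|^{2/3}+D^{2/3}<(2v^2)^{2/3},\tag{10}$$

then $S$ has four critical points, and we let $S_-$ be the second largest critical value. Otherwise we set $S_-=-\infty$.

**Theorem 1.** *Let $s\ge1$. If $S_-<s^2<S_+$, Eq. (7) has exactly one pair of nonreal roots, so the wave number $s$ is unstable. If $s^2\notin[S_-,S_+]$, all four roots are real and simple.*

At $f=0$ the criterion reduces to $v^2-2a<s^2<v^2-2b$, in agreement with the known dispersion relation [4,6]. The list $s=1,2,\dots$ of unstable modes in Ref. [4] is thus correct when $v^2-2a<1$. For faster counterflow the longest wavelengths are stable again, and the whole band can fall between consecutive integers.

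In the limit $a\to\infty$ with the other parameters fixed, expansion about the maximum of $gf\cos\theta+D\sin\theta$ gives

$$S_+\to(1-f^2)(v^2-2b).\tag{11}$$

## IV. SPIN MODES

### A. Eigenmodes

For $x\in\mathbb Z+k_+$ let $A_x=x^2+b-\tilde q$. As found in Ref. [4], the momenta $\pm x$ are unstable if $|A_x|<|B|$. If $|A_x|>|B|$, the mode of momentum $x$ is

$$\eta_0=U\zeta e^{ix\varphi}-V\zeta^*e^{-ix\varphi},\qquad \Omega(x)=\mathrm{sgn}(A_x)\sqrt{A_x^2-B^2},\tag{12}$$

where $\zeta\propto e^{-i\Omega t}$, $U^2-V^2=1$, $U^2+V^2=A_x/\Omega$, and $2UV=B/\Omega$.

We call $\psi_\parallel$ **strictly stable** if $s^2\notin[S_-,S_+]$ for every integer $s\ge1$ and $|A_x|>|B|$ for every $x$. The magnetization and spin modes then provide canonical amplitudes $u_j$ with momenta $p_j$, such that

$$H_2=\sum_j\omega_j|u_j|^2,\qquad \|u\|^2\equiv\sum_j(1+p_j^2)|u_j|^2\asymp\|\eta\|_{H^1}^2 .\tag{13}$$

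At large $|p|$ there are two magnetization branches $\omega_{1,2}(p)$ and the spin branch $\omega_0(p)=\Omega(p)$. They satisfy

$$\omega_l(p)=p^2+v_lp+c_l+o(1),\qquad (v_0,v_1,v_2)=(0,v,-v).\tag{14}$$

Here $c_0=b-\tilde q$. For $v\ne0$ we have $c_{1,2}=g(1\pm f)/2$. For $v=0$ the numbers $2c_1>2c_2$ are the eigenvalues of $G$.

### B. Rotonlike spectrum

The rotonlike curve of Ref. [4] is $|\Omega|$. The signed frequency $\Omega$ is negative inside the roton minimum, where $A_x<-|B|$. Exciting the momenta $\pm x$ equally then lowers the energy without changing the particle number, magnetization, or angular momentum. The state is therefore not an energy minimum in any rotating frame.

## V. NONLINEAR EVOLUTION

### A. Long-lived states

**Theorem 2.** *Suppose that $\psi_\parallel$ is strictly stable and that one of the following holds:*

*(i) $S_+<1$ and $q$ is transcendental over $\mathbb Q(a,b,f)$;*

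*(ii) $a$, $b$, and $q$ are algebraically independent over $\mathbb Q(f)$.*

*Then there is a constant $C$ with the following property. For every integer $\ell\ge1$ there is $\delta_\ell>0$ such that $d(\psi(0))\le\delta\le\delta_\ell$ implies*

$$d(\psi(t))\le C\delta\qquad\text{for }|t|\le\delta^{-\ell}.\tag{15}$$

Condition (i) allows any fixed couplings and magnetization with $S_+<1$, and excludes only countably many $q$. Condition (ii) also covers fast counterflow. It holds for every $f$ and almost every $(a,b,q)$. The perturbation only needs to lie in $H^1$, however large $\ell$ is.

Under (ii) no mode lies on a band edge, since this would be a nontrivial polynomial relation among $a$, $b$, and $q$. Together with the standard estimate for linearly unstable states (Appendix D), this gives the following classification.

**Corollary.** *Fix any winding numbers and any $f\in(-1,1)$. For almost every $(a,b,q)$, exactly one of two alternatives holds as $\delta\to0$:*

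- *A Bogoliubov mode is unstable, and $T(\delta)\asymp\ln(1/\delta)$.*
- *The spectrum is real, and $\delta^\ell T(\delta)\to\infty$ for every $\ell$.*

### B. Explosive resonance

The exceptional parameters cannot be removed from these statements. The magnetization frequencies do not depend on $q$, so the field can be tuned to make

$$\omega_1(-2x)+2\Omega(x)=0 .$$

One magnetization excitation and two negative-energy spin excitations can then be created at no cost in energy or momentum. This happens at

$$q_x=x^2+b-\tfrac14v^2+\sqrt{B^2+\tfrac14\omega_1(-2x)^2}.\tag{16}$$

**Theorem 3.** *Fix the winding numbers, $f$, $a$, and $b$ so that $s^2\notin[S_-,S_+]$ for all integers $s\ge1$. Of any two consecutive, sufficiently large $x\in\mathbb Z+k_+$, at least one has the following property. At $q=q_x$ the state is strictly stable, but the Gross-Pitaevskii equation has a solution with*

$$d(\psi(t))\asymp 1/|t|\qquad(t\to-\infty).$$

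*The state is therefore nonlinearly unstable, and $T(\delta)\asymp1/\delta$.*

The mechanism is that of Cherry's two-oscillator model [13]. Theorem 3 establishes it for the full field equation, without truncating the modes or assuming generic couplings.

## VI. EXPERIMENTS

For the rubidium ring of Ref. [3], the estimates of Ref. [4] give $b\approx-5$ and $a\approx1.1\times10^3$. Take $k_1=k_{-1}$ and $f=0.96$. Equation (11) gives $S_+\approx0.78<1$, while $|B|=1.4$ and $A_x=x^2-5-q$. For $0.4<q<2.6$ the state is strictly stable and has five negative-energy modes, $x=0,\pm1,\pm2$. The energy method does not apply, but Theorem 2(i) covers all but countably many fields in this interval.

For the sodium ring of Ref. [1], the corresponding estimate is $b\approx25$. At $f=0$ the condition $S_+<1$ then holds for $|k_1-k_{-1}|\le7$.

Explosive resonances also occur at low momenta when the interactions are weaker. An exact example, with $a/b$ close to the sodium value, is

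$$k_1=k_{-1},\qquad f=0,\qquad a=16,\qquad b=\tfrac12,\qquad q=\tfrac12\big(3+\sqrt{145}\big).\tag{17}$$

Here $\omega_1(-2)=12$ and $\Omega(1)=-6$, and the conclusion of Theorem 3 holds with $x=1$. Along the escaping solution, the $m_F=0$ population grows as $|t|^{-2}$ rather than exponentially.

## VII. CONCLUSIONS

We have located the unstable magnetization modes exactly and related the spectrum to the nonlinear lifetime. For almost all parameters the lifetime is logarithmic in $1/\delta$ when a mode is unstable, and superpolynomial otherwise. At the resonant fields of Theorem 3 the spectrum is real and the lifetime is of order $1/\delta$.

These results concern the one-dimensional mean-field model. The thresholds $\delta_\ell$ are not explicit, and we have not classified all exceptional parameters. Whether generic states with negative-energy modes are stable for infinite time remains open.

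## APPENDIX A: CALCULATION OF THE EXCITATION SPECTRUM

### 1. Reduced Hamiltonian

Equations (3) and (4) give, up to a total time derivative,

$$i\langle\psi^\dagger\partial_t\psi\rangle=i\langle\eta^\dagger\partial_t\eta\rangle-\sum_\pm(\rho_\pm+\mu_\pm)\dot\theta_\pm .$$

Since $E$ does not depend on $\theta_\pm$, the field $\eta$ is canonical and obeys a closed equation at fixed $\mu$. The phases follow by integration, so every small solution $\eta$ gives a solution $\psi$.

We drop from $E$ the terms that depend only on $\mu$, and the term $2k_+P$, where $P=-i\langle\eta^\dagger\partial_\varphi\eta\rangle$ is conserved. This leaves

$$H=\big\langle|\partial_\varphi\eta|^2-iv\,\eta_\perp^\dagger\sigma_z\partial_\varphi\eta_\perp-\tilde q|\eta_0|^2+W(R_++\eta_+,\eta_0,R_-+\eta_-)\big\rangle+h(\mu),$$

with $h$ chosen so that $H=0$ at $\eta=0$. There are no terms linear in $\eta$, because $\langle\eta_\pm\rangle=0$ and $H$ is even in $\eta_0$. Expansion gives Eq. (5). The gradient of $H-H_2$ is an analytic map into $H^1$ near $(\eta,\mu)=0$.

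At $\mu=0$, the cubic terms containing $\eta_0$ are

$$\big\langle 2g|\eta_0|^2\,\mathbf r\cdot\mathrm{Re}\,\eta_\perp+2b\,\mathrm{Re}(\eta_0^{*2}\,\mathbf r'\!\cdot\eta_\perp)\big\rangle,\tag{A1}$$

where $\mathbf r=(\sqrt{\rho_+},\sqrt{\rho_-})$ and $\mathbf r'=(\sqrt{\rho_-},\sqrt{\rho_+})$. The corrections to $R_\pm$ do not contribute at this order, since they multiply averages that are linear in $\eta_\perp$.

### 2. Proof of Theorem 1

Define

$$\Phi(y,\theta)=y^2+v^2-g+(2vy+gf)\cos\theta+D\sin\theta .$$

Its maximum and minimum in $\theta$ are $\Lambda_+$ and $\Lambda_-$. They are nondegenerate and occur at $\sin\theta>0$ and $\sin\theta<0$, respectively. Its minimum in $y$ is $S(\theta)$, at $y=-v\cos\theta$. Hence the critical points of $\Lambda_\pm$ correspond one to one to those of $S$, with equal values. For $v\ne0$ they satisfy $|y|<|v|$.

The function $\Lambda_+$ is strictly convex. Its minimum is a critical value of $S$ and is at least $\max_\theta\min_y\Phi=S_+$. It therefore equals $S_+$.

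If $v=0$, then $\Lambda_-$ has a single, negative minimum. If $v\ne0$, put $w=2vy+gf$. The equation $\Lambda_-'=0$ becomes

$$w-\frac{2v^2w}{\sqrt{w^2+D^2}}=gf .$$

The left side is monotone if $2v^2\le D$. Otherwise it has exactly two local extrema, with values $\pm[(2v^2)^{2/3}-D^{2/3}]^{3/2}$. Thus $\Lambda_-$ has three critical points precisely when Eq. (10) holds, and at most two otherwise.

The lower eigenvalue of a symmetric matrix is at most each diagonal entry, so $\Lambda_-(\pm v)\le-g(1\pm f)<0$. Since $\Lambda_-$ is monotone beyond its outermost critical points, it is negative at these points. When Eq. (10) holds, the middle critical point is a local maximum. Its value is $S(\theta)$ with $\sin\theta<0$, and $S(\theta)<S(-\theta)\le S_+$. This value is therefore $S_-$.

A level $s^2\ge1$ now crosses $\Lambda_-$ four times if $s^2<S_-$, and twice if $s^2>S_-$. It crosses $\Lambda_+$ twice if $s^2>S_+$, and never if $s^2<S_+$. All these crossings are transversal, which proves the theorem. ∎

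### 3. Normal modes

At a simple real root of Eq. (7), Eq. (6) and the Hellmann-Feynman formula give the symplectic norm

$$\alpha\cdot\beta=\frac{\Lambda'(y)|\alpha|^2}{2p},$$

where $\Lambda$ is the branch containing the root. This is the graphical form of the Krein signature [19]. Each root $y_i$ thus defines one mode normalized by $\alpha\cdot\beta=1$, with

$$p_i=\kappa_is,\qquad \omega_i=\kappa_is\,y_i,\qquad \kappa_i=\mathrm{sgn}\,\Lambda'(y_i).\tag{A2}$$

Upward and downward crossings are equal in number, so $\sum_i\kappa_i=0$. For $f=0$ the functions $\Lambda_\pm$ are even, and opposite roots have opposite $\kappa$. Modes belonging to distinct roots are symplectically orthogonal.

For $v\ne0$ and large $|y|$, Eq. (8) gives $p^2=(y\mp v)^2-g(1\pm f)+O(1/y)$, which implies Eq. (14). For $v=0$, Eq. (14) follows from $y^2=p^2+2c_{1,2}$. For the spin branch it follows from Eq. (12).

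At large $s$, the part of $H_2$ with momenta $\pm s$ is comparable both to $s^2$ times the squared Fourier amplitudes and to $s^2\sum|u_j|^2$. The change of variables and its inverse are therefore uniformly bounded, which gives Eq. (13).

## APPENDIX B: RESONANCES

A **block** consists either of the four magnetization modes with $|p|=s$, or of the spin modes with momenta $\pm x$. For a monomial in $u$ and $u^*$, let $n_j$ be the power of $u_j$ minus the power of $u_j^*$. Its **divisor** is $\sum n_j\omega_j$. Its **charge** in a set of modes is the sum of the $n_j$ over that set.

Exact resonances always exist, because $\Omega(x)=\Omega(-x)$ and the four roots of Eq. (7) sum to zero. The next lemma shows that, generically, no exact resonance changes the population of a block.

**Lemma 1.** *Under the hypotheses of Theorem 2, suppose that*

$$F\equiv\sum_jn_j\omega_j+m_0c_0+m_1c_1+m_2c_2+m=0,$$

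*where the sum is finite, the $n_j$ are integers, and $m,m_l$ are rational. Then the charge in every spin block vanishes. In case (ii) with $v\ne0$, the charge in every magnetization block also vanishes.*

*Proof.* We regard $F$ as a function of $q$ in case (i), and of $(a,b,q)$ in case (ii). By strict stability it is analytic near the given point. It is also algebraic, with coefficients in $\mathbb Q(a,b,f)$ or $\mathbb Q(f)$, respectively.

If $F\not\equiv0$, it satisfies a polynomial equation whose constant term is a nonzero polynomial in the variable parameters. That polynomial would vanish at the given point, contrary to (i) or (ii). Hence $F\equiv0$, and this identity persists under analytic continuation.

*Spin blocks.* The $q$-dependent part of $F$ is $\sum_{x\ge0}N_x\Omega(x)+m_0c_0$, where $N_x$ is the charge in the block $\pm x$. Suppose that $x$ is the largest index with $N_x\ne0$. The point $\tilde q=x^2+b+|B|$ is a square-root branch point of $\Omega(x)$ and a regular point of all other terms. This contradicts $F\equiv0$. Thus every $N_x$ vanishes, and then $m_0=0$.

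*Magnetization blocks.* In case (ii) with $v\ne0$, we use $g$ and $Z=D^2$ as independent variables. By Eq. (A2), the remaining identity is

$$\sum_s s\sum_{i=1}^4 e_{si}\,y_{si}(g,Z)=\text{an affine function of }g,\qquad e_{si}=\kappa_{si}n_{si}.\tag{B1}$$

The complement of the discriminant set in $\mathbb C^2$ is connected. We may therefore continue Eq. (B1) to small $g>0$ and $Z=-1$, possibly permuting the roots within each block.

For small $g$, the quartic $Q_s$ has one local maximum and two local minima. Their values are

$$Z_s^0=(v^2-s^2)^2-2g(v^2-s^2)+O(g^2),$$

$$Z_s^\pm=-4v^2s^2-4g\big(v^2\pm vf\sqrt{v^2+s^2}\big)+O(g^2).$$

Only finitely many $s$ occur in Eq. (B1). For small $g>0$, critical values belonging to different $s$ are distinct. Indeed, if two maxima agree at $g=0$, their terms linear in $g$ are nonzero and opposite. Moreover, $Z_s^+\ne Z_s^-$ if $f\ne0$.

At $Z=-1$ the four roots are real, and we relabel them so that $y_1<y_2<y_3<y_4$. We now move $Z$ along the real axis, making small detours around intervening branch points.

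At $Z_s^0$ the roots $y_2$ and $y_3$ merge with opposite square-root singularities. All other terms of Eq. (B1) are regular there, so $e_{s2}=e_{s3}$.

If $f\ne0$, the two minima give $e_{s1}=e_{s2}$ and $e_{s3}=e_{s4}$ in the same way. All four coefficients are then equal, regardless of labeling. The charge $\sum_i\kappa_{si}e_{si}$ vanishes because $\sum_i\kappa_{si}=0$.

If $f=0$, both pairs merge at the common minimum. Cancellation of the singularity requires $-e_{s1}+e_{s2}-e_{s3}+e_{s4}=0$, and hence $e_{s1}=e_{s4}$. Opposite roots therefore have equal coefficients, a property that is preserved by continuation. At the physical point they have opposite $\kappa$, so the charge again vanishes. ∎

We next select the modes that need to be controlled. Let $y_0$ minimize $\Lambda_+$. Let $\mathcal J$ be the union of all blocks containing a mode with $\omega_j-y_0p_j\le0$. This set is finite by Eq. (14).

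If $S_+<1$, each of the curves $\Lambda_\pm$ crosses the level $s^2$ downward to the left of $y_0$ and upward to its right. Thus $p(y-y_0)>0$ for every magnetization mode, and $\mathcal J$ contains only spin blocks. For $v=0$, strict stability forces $S_+<1$, because $S_-=-\infty$. Lemma 1 therefore applies to every block of $\mathcal J$, in both cases (i) and (ii).

**Lemma 2.** *For every $K$ there is $\gamma_K>0$ such that every monomial of degree at most $K$ with nonzero charge in $\mathcal J$ has a divisor of modulus at least $\gamma_K$.*

*Proof.* Otherwise there is a sequence of such monomials whose divisors tend to zero. After passing to a subsequence, we may assume that the degree and the pattern of conjugations are fixed. We may also assume that each factor is either a fixed mode or has $|p|\to\infty$ on a fixed branch.

By Eq. (14), the frequency of a factor of the second kind lies in $c_l+\frac14\mathbb Z+o(1)$. Since $\frac14\mathbb Z$ is discrete, the limit is an exact relation of the form considered in Lemma 1. The set $\mathcal J$ is finite, so the fixed factors carry the entire nonzero charge in $\mathcal J$. This contradicts Lemma 1. ∎

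## APPENDIX C: PROOF OF THEOREM 2

We call a homogeneous polynomial in $(u,u^*,\mu)$ **admissible** if its coefficients are bounded and each monomial has zero total momentum. The variables $\mu_\pm$ have degree one and vanishing Poisson brackets. We use three properties.

1. An admissible polynomial of degree $k$ is $O(d^k)$, and its Hamiltonian vector field is $O(d^{k-1})$ in the norm (13). This follows from Young's convolution inequality and $\sum|u_j|\le C\|u\|$.
2. The bracket of admissible polynomials of degrees $k$ and $k'$ is admissible of degree $k+k'-2$. Momentum conservation fixes the momentum of the contracted mode, leaving at most three choices for it.
3. Each $H_k$ with $k\ge3$ is admissible. It is a finite sum of products of the $\mu_\pm$ and of averages of monomials in $\eta,\eta^*$, and the transformation to $u$ is uniformly bounded. By analyticity, the Taylor remainder after degree $K$ has vector field $O(d^K)$.

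Set $K=\ell+2$ and $J=\sum_{j\in\mathcal J}|u_j|^2$. Up to a factor $\pm i$, the bracket with $H_2$ multiplies a monomial by its divisor, and the bracket with $J$ multiplies it by its charge in $\mathcal J$.

We normalize $H$ as a formal power series, successively for $k=3,\dots,K$. Let $H_k'$ be the part of the current term of degree $k$ that has nonzero charge in $\mathcal J$. By Lemma 2, the equation $\{\chi_k,H_2\}=-H_k'$ has a real admissible solution $\chi_k$. Applying $\exp\{\chi_k,\cdot\}$ removes $H_k'$, leaves lower degrees unchanged, and keeps all higher terms admissible.

Let $\mathcal T$ be the composition of these formal Poisson automorphisms. Then $\{J,\mathcal TH\}$ has no terms of degree at most $K$. Let $I$ be the truncation of $\mathcal T^{-1}J$ at degree $K$. It follows that

$$I=J+O(d^3),\qquad \{I,H\}=O(d^{K+1}).\tag{C1}$$

To justify Eq. (C1) along $H^1$ solutions, note that $I$ is built from brackets of $J$ and the $\chi_k$. Each of these has an admissible bracket with $H_2$. By the Jacobi identity, so does each homogeneous part of $I$. The variables $e^{i\omega_jt}u_j$ are continuously differentiable in the norm (13), and the series for $I$ can be differentiated term by term, with uniform convergence. Hence $dI/dt=\{I,H\}$.

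Now define

$$\mathcal L=H-y_0P+C_1I,\qquad P=\sum_jp_j|u_j|^2 .$$

For a sufficiently large $C_1$, independent of $\ell$, the definition of $\mathcal J$ and Eq. (14) show that the quadratic part of $\mathcal L$ is comparable to $\|u\|^2$. The remaining part is $O(d^3)$. Since $H$ and $P$ are conserved, $d\mathcal L/dt=O(d^{\ell+3})$.

Suppose that $d\le C\delta$ up to a time $t$ with $|t|\le\delta^{-\ell}$. Then

$$d(\psi(t))^2\le C_0\delta^2+C_\ell\big(C^3+C^{\ell+3}\big)\delta^3,$$

where $C_0\ge1$ is independent of $\ell$ and $C$. Choose $C^2=4C_0$, and then choose $\delta_\ell$ so that the last term is at most $C_0\delta^2$. The resulting bound is strictly better than the assumed one, and continuity proves Eq. (15). ∎

If $\mathcal J$ is empty, then $I=0$ and the bound holds for all times, without conditions on $a$, $b$, or $q$ beyond strict stability. This is the usual energy-momentum argument.

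## APPENDIX D: ESCAPING SOLUTIONS

### 1. Linearly unstable states

Write the equation at $\mu=0$ as $\dot\eta=\mathcal A\eta+\mathcal N(\eta)$, with $\mathcal N=O(\|\eta\|^2)$. Let $\lambda>0$ be the largest growth rate. All but finitely many blocks evolve with uniformly bounded norms, so $\|e^{t\mathcal A}\|\le Ce^{3\lambda t/2}$ for $t\ge0$.

Take a linear solution with $\|\eta_{\rm lin}(t)\|\asymp e^{\lambda t}$. For sufficiently negative times, the map

$$\eta\mapsto\eta_{\rm lin}(t)+\int_{-\infty}^te^{(t-t')\mathcal A}\mathcal N(\eta(t'))\,dt'$$

is a contraction on a ball in the norm $\sup e^{-\lambda t}\|\eta(t)\|$. The integral is $O(e^{2\lambda t})$, so the fixed point has $d\asymp e^{\lambda t}$. This gives $T\le C\ln(1/\delta)$. Gronwall's inequality gives the matching lower bound.

### 2. Resonant states

Let $q=q_x$ and $\mu=0$. Denote by $z$ the amplitude on branch 1 with momentum $-2x$ and frequency $\omega=\omega_1(-2x)$. Denote by $\zeta$ the spin amplitude with momentum $x$ and frequency $\Omega=-\omega/2$. We first verify four conditions.

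**(a) The state is strictly stable.** Equations (14) and (16) give $q_x=3x^2-vx+O(1)$. If $|A_{x'}|\le|B|$ for some $x'$, then $\sqrt{q_x}$ lies within $O(1/x)$ of $\mathbb Z+k_+$. Since $\sqrt{q_{x+1}}-\sqrt{q_x}\to\sqrt3$, this cannot happen for two consecutive large $x$.

**(b) The resonant coupling is nonzero.** By Eqs. (12) and (A1), $H_3$ contains $\Gamma(z\zeta^2+\text{c.c.})$, with the real coefficient

$$\Gamma=-\frac{gB}{2\Omega}\,\mathbf r\cdot\alpha+\frac b2\,\mathbf r'\!\cdot\Big(\frac{A_x}{\Omega}\alpha-\beta\Big).\tag{D1}$$

As $x\to\infty$, we have $\Omega\sim-2x^2$ and $A_x/\Omega=1+O(x^{-4})$. Equation (6) with $p=-2x$ implies

$$(\omega-pv\sigma_z+p^2)(\beta-\alpha)=G\alpha .$$

Hence $8x^2(\beta-\alpha)\to G\mathbf e$, where $\mathbf e=\lim\alpha$. For $v\ne0$ we have $\mathbf e=(1,0)$. For $v=0$, $\mathbf e$ is the leading unit eigenvector of $G$, whose entries can be taken positive. In both cases $\mathbf r\cdot\mathbf e>0$. Using $G\mathbf r'=2a\sqrt{1-f^2}\,\mathbf r$, we find

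$$x^2\Gamma\to\tfrac18B(a+2b)\,\mathbf r\cdot\mathbf e\ne0 .$$

**(c) No other resonant cubic monomial has two or more factors from $z,\zeta,z^*,\zeta^*$.** The pairs $zz^*$ and $\zeta\zeta^*$ cannot occur. Evenness in $\eta_0$ would require the third factor to be a magnetization mode, and none has zero momentum. Up to conjugation, the remaining possibilities are as follows, with $l=1,2$.

| Pair | Divisors for the possible third factors |
|---|---|
| $z^2$ | $2\omega+\omega_l(4x)$ and $2\omega-\omega_l(-4x)$ |
| $\zeta^2$ | $\omega_l(-2x)-\omega$ and $-\omega-\omega_l(2x)$ |
| $z\zeta$ | $0$, for $z\zeta^2$, and $\omega$ |
| $z\zeta^*$ | $\tfrac32\omega+\Omega(3x)$ and $\tfrac32\omega-\Omega(3x)$ |

The divisor $\omega_1(-2x)-\omega=0$ belongs to $z\zeta^2$. The divisor $\omega_2(-2x)-\omega$ is nonzero because the roots are simple. For the last entry, $A_{3x}=8x^2+A_x$ gives

$$\tfrac32\omega-\Omega(3x)=2\omega-8x^2+o(1)=-4vx+2c_1+o(1).$$

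This is nonzero for large $x$, since $c_1>0$. All remaining divisors are of exact order $x^2$.

**(d) Only finitely many cubic monomials containing one of these two modes have a divisor of modulus below one.** Let $p_0\in\{\pm x,\pm2x\}$ be the signed momentum of the resonant factor, and let the other two momenta tend to infinity. By Eq. (14), the divisor either grows quadratically or equals $\pm(2p_0+v_l-v_{l'})p+O(1)$. It diverges whenever $x>|v|$.

For the parameters (17), these conditions can be checked directly. We have $A_{x'}=x'^2-(2+\sqrt{145})/2$, so $|A_{x'}|>\frac12$ for every integer $x'$. The magnetization frequencies are $|p|\sqrt{p^2+32}$ and $|p|\sqrt{p^2+1}$, and $0<\Omega(3)<2$. Thus no other divisor in the table vanishes. Finally, $\alpha=\mathbf r/\sqrt3$ and $\beta=3\alpha$, so $\Gamma=(\sqrt{145}-3)/(48\sqrt3)\ne0$.

### 3. Construction of the solution

Assume (a)–(d). We split $H_3$ into resonant monomials containing one of the two modes, nonresonant monomials containing one of them, and all other monomials. Denote the corresponding vector fields by $X_{\rm res}$, $X_{\rm nr}$, and $X_{\rm rest}$. By (d), $X_{\rm res}$ involves finitely many modes, and the divisors in $X_{\rm nr}$ are bounded away from zero.

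Define a bounded quadratic map $Y$ as follows. In the $j$th component of $X_{\rm nr}$, divide each monomial of frequency $\omega'$ by $i(\omega_j-\omega')$. The substitution $\xi_j=e^{i\omega_jt}[u-Y(u)]_j$ is invertible near zero and gives

$$\dot\xi=X_{\rm res}(\xi)+X_{\rm rest}(t,\xi)+O(\|\xi\|^3).\tag{D2}$$

Here $X_{\rm rest}(t,\cdot)$ is quadratic, bounded uniformly in $t$, and independent of the two resonant components. The remainder has derivative $O(\|\xi\|^2)$, also uniformly in $t$.

By (c), the plane of the two resonant modes is invariant under $X_{\rm res}$. On this plane the field is $(-i\Gamma\zeta^{*2},-2i\Gamma z^*\zeta^*)$. The vector $\xi_*$ with components

$$z=-\frac{i}{2\Gamma},\qquad \zeta=\frac1{\sqrt2\,|\Gamma|}$$

therefore satisfies $X_{\rm res}(\xi_*)=\xi_*$.

We correct this self-similar solution by a fixed-point argument, in the spirit of the finite-dimensional theory of Ref. [20]. Put $\tau=-t$ and $\xi=\xi_*/\tau+w$. Equation (D2) becomes

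$$\frac{dw}{d\tau}=-\frac{Lw}{\tau}-N(\tau,w),$$

where $L=X_{\rm res}'(\xi_*)$ is a real-linear operator of finite rank. For $\|w\|\le1/\tau$ and large $\tau$,

$$\|N\|\le C(\|w\|^2+\tau^{-3}),\qquad \|\partial_wN\|\le C(\|w\|+\tau^{-2}).$$

Choose $\nu\in(1,\frac32)$ different from the real part of every eigenvalue of $L$. Let $\Pi_>$ and $\Pi_<$ be the spectral projections for real parts above and below $\nu$. For some $\varkappa>0$,

$$\|(\tau'/\tau)^L\Pi_>\|\le C(\tau'/\tau)^{\nu+\varkappa}\quad(\tau'\le\tau),\qquad \|(\tau'/\tau)^L\Pi_<\|\le C(\tau'/\tau)^{\nu-\varkappa}\quad(\tau'\ge\tau).$$

A solution on $\tau\ge\tau_0$ is obtained from a fixed point of

$$w\mapsto-\int_{\tau_0}^\tau(\tau'/\tau)^L\,\Pi_>N\,d\tau'+\int_\tau^\infty(\tau'/\tau)^L\,\Pi_<N\,d\tau' .$$

On the unit ball of the norm $\sup\tau^\nu\|w(\tau)\|$, we have $\|N\|\le C\tau_0^{1-\nu}\tau'^{-1-\nu}$. The bounds above then show that both the size and the Lipschitz constant of this map are $O(\tau_0^{1-\nu})$. For large $\tau_0$ it is a contraction.

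We obtain an exact solution with $\xi=\xi_*/|t|+O(|t|^{-\nu})$, so that $d\asymp1/|t|$. Starting this solution at $|t|\asymp1/\delta$ shows that $T(\delta)\le C/\delta$.

Conversely, the linear flow preserves $\|u\|$. Every solution near the state therefore satisfies $d\|u\|/dt\le C\|u\|(\|u\|+|\mu|)$, which gives $T(\delta)\ge c/\delta$. This proves Theorem 3. ∎

## REFERENCES

[1] A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011).

[2] S. Moulder, S. Beattie, R. P. Smith, N. Tammuz, and Z. Hadzibabic, Phys. Rev. A **86**, 013629 (2012).

[3] S. Beattie, S. Moulder, R. J. Fletcher, and Z. Hadzibabic, Phys. Rev. Lett. **110**, 025301 (2013).

[4] H. Mäkelä and E. Lundh, *Excitation spectrum of a toroidal spin-1 Bose-Einstein condensate*, arXiv:1301.7260.

[5] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[6] K. Fujimoto and M. Tsubota, *Counterflow instability and turbulence in a spin-1 spinor Bose-Einstein condensate*, arXiv:1112.2443.

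[7] M. Abad, A. Sartori, S. Finazzi, and A. Recati, *Persistent currents in two-component condensates in a toroidal trap*, arXiv:1310.0400.

[8] M. Kunimi, Phys. Rev. A **90**, 063632 (2014).

[9] R. S. Tasgal and Y. B. Band, *Sound waves and modulational instabilities on continuous wave solutions in spinor Bose-Einstein condensates*, arXiv:1408.4594.

[10] M. G. Forest, D. W. McLaughlin, D. J. Muraki, and O. C. Wright, J. Nonlinear Sci. **10**, 291 (2000).

[11] J. Adriazola and G. Biondini, *On the dispersionless limit of the Manakov system, its Riemann invariants, and the modulational stability of its counterpropagating plane waves*, arXiv:2609.26669.

[12] S. De Bièvre and S. Rota Nodari, *Orbital stability via the energy-momentum method: the case of higher dimensional symmetry groups*, arXiv:1605.02523.

[13] T. M. Cherry, Trans. Cambridge Philos. Soc. **23**, 199 (1925).

[14] P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. **114**, 214101 (2015).

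[15] E. Faou, L. Gauckler, and C. Lubich, *Sobolev stability of plane wave solutions to the cubic nonlinear Schrödinger equation on a torus*, arXiv:1109.2407.

[16] D. Bambusi, R. Feola, and R. Montalto, *Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori*, arXiv:2208.00413.

[17] J. Bernier and B. Grébert, *Birkhoff normal forms for Hamiltonian PDEs in their energy space*, arXiv:2102.09852.

[18] E. C. Stoner and E. P. Wohlfarth, Philos. Trans. R. Soc. London A **240**, 599 (1948).

[19] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[20] V. V. Kozlov and S. D. Furta, *Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations* (Springer, 2013).
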